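# The sharp range of interaction radii in the particle approximation of the Navier–Stokes–Vlasov–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ inertial particles coupled to a periodic Navier–Stokes fluid by a Stokes drag smoothed at scale $\varepsilon_N$. In dimension two, convergence to the Navier–Stokes–Vlasov–Fokker–Planck system was known for $\varepsilon_N=N^{-\beta}$ with $\beta\le 1/4$. We prove that it holds if and only if $\log(1/\varepsilon_N)=o(N)$. For smaller radii the limit has a reduced friction coefficient, which we compute. In dimension three, for $\varepsilon_N\ge N^{-1-o(1)}$ and up to the lifetime of the limit solution, the corresponding condition is $N\varepsilon_N\to\infty$. The noise may be absent. In all these regimes the particles and the fluid stay within the optimal distance $N^{-1/2}$ of the smoothed kinetic model with corrected friction.

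## 1 Introduction

A cloud of small particles carried by an incompressible fluid on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ is commonly described by the system

$$
\begin{cases}
\partial_tu=\Delta u-u\cdot\nabla u-\nabla\pi+\gamma\int_{\mathbb R^d}(v-u)F\,dv,\qquad \operatorname{div}u=0,\\
\partial_tF+v\cdot\nabla_xF+\gamma\operatorname{div}_v((u-v)F)=\frac{\sigma^2}{2}\Delta_vF .
\end{cases}\tag{VNS$_\gamma$}
$$

Here $u$ is the fluid velocity, $F$ is the density of particles in phase space, and $\gamma$ is the friction coefficient. For $\sigma>0$ this is the Navier–Stokes–Vlasov–Fokker–Planck system, and for $\sigma=0$ it is the Vlasov–Navier–Stokes system. Existence and uniqueness are studied in [5, 6, 9, 13, 14].

We consider the microscopic model of Flandoli, Leocata and Ricci [9], whose friction coefficient is one:

$$
\begin{cases}
\partial_tu^N=\Delta u^N-u^N\cdot\nabla u^N-\nabla\pi^N+\frac1N\sum_{i=1}^Nf_i\,\theta_{\varepsilon_N}(\cdot-X_i),\qquad\operatorname{div}u^N=0,\\
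dX_i=V_i\,dt,\qquad dV_i=-f_i\,dt+\sigma\,dB_i,\\
f_i=V_i-(\theta_{\varepsilon_N}*u^N_t)(X_i).
\end{cases}\tag{PS}
$$

The mollifier $\theta_{\varepsilon_N}$ gives each particle an interaction radius $\varepsilon_N$.

After a partial result in [8], it was proved in [9] that (PS) converges to (VNS$_1$) when $d=2$, $\sigma>0$ and $\varepsilon_N=N^{-\beta}$ with $\beta\le1/4$. No rate is given there, and enlarging the range of $\beta$ is left as a problem.

Goudenège, Olivera, Planas and Richard [10] obtained rates for $d=2,3$, in Bessel and weighted $L^2$ norms, for a variant of (PS) with a velocity cut-off. Their assumptions force $\beta<1/(4d+2)$. They reach $\sigma=0$ through a noise that vanishes more slowly than $(\log N)^{-1/2}$, and the rate is then logarithmic.

For rigid particles in a steady Stokes flow, derivations are available for small inertia [18] and for monokinetic data [17]. We do not treat no-slip boundary conditions.

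We show that the limit of (PS) is governed by the number

$$
\kappa_N=\frac{\log(1/\varepsilon_N)}{4\pi N}\quad(d=2),\qquad
\kappa_N=\frac{1}{6\pi N\varepsilon_N}\iint\frac{\theta(x)\theta(y)}{|x-y|}\,dx\,dy\quad(d=3).
\tag{1.1}
$$

If $\kappa_N\to\kappa\in[0,\infty]$, the limit is (VNS$_\gamma$) with $\gamma=1/(1+\kappa)$, for every $\sigma\ge0$. In dimension two this covers all sequences $\varepsilon_N\to0$, for all times and for all data allowed in [9]. In dimension three it covers every $\beta\le1$, including the critical radius $1/N$. Three-dimensional radii below $N^{-1-o(1)}$ are not treated.

### 1.1 Difficulties

#### 1.1.1 The velocity induced by a particle on itself

A particle exerting the force $f_i/N$ changes the fluid velocity at its own position by about $\kappa_Nf_i$. This suggests the coefficient $1/(1+\kappa_N)$. The correction is known in the numerical literature [1, 3], and the critical radii are those of the homogenization theory of Brinkman's law [2].

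In (PS) the self-interaction has memory and need not be small. We invert it exactly, using the positivity of a Volterra kernel; see [12] for the classical theory of such kernels.

#### 1.1.2 Close encounters

The radius $\varepsilon_N$ may be far below the distance between particles, so the smoothed empirical density is not bounded. At the critical radius, two overlapping particles exert a force of order one on each other. Weighted energy estimates bound the forces during such encounters. We then show that encounters occupy little time.

Estimating encounters through relative velocities is an idea of Hauray and Jabin [15], developed in [7, 11]. We use it when $\sigma=0$. When $\sigma>0$ we use the noise instead.

#### 1.1.3 Closing the estimates

We compare the particles with independent ones driven by the same noise [21]. As in the method of Boers, Lazarovici and Pickl [4, 19], we control the largest deviation up to a stopping time. The Gronwall argument involves only a smoothed part of the fluid velocity. The remaining part is shown to be smaller than the statistical error.

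Section 2 states the results, and Section 3 collects elementary estimates. Section 4 treats the limit system. Section 5 contains the estimates up to the stopping time, and Section 6 completes the proofs.

## 2 Notation and Main Results

On $\mathbb T^d$, $|x|$ is the distance to the origin. We put $|(x,v)|=|x|+|v|$ and $Z_i=(X_i,V_i)$. The $Z_i(0)$ are independent with density $F_0$, and independent of the independent Brownian motions $B_i$. These variables generate the filtration $(\mathcal F_t)$. The initial fluid velocity is $u_0$.

The function $\theta_\varepsilon$ is the periodization of $\varepsilon^{-d}\theta(\cdot/\varepsilon)$, and $\theta_0$ is the Dirac mass. We write $m_nF=\int|v|^nF\,dv$ and $M_nF=\int m_nF\,dx$.

Let $P(\xi)=\mathrm{Id}-\xi\otimes\xi/|\xi|^2$ and $P(0)=\mathrm{Id}$. Define

$$
\Gamma_s(x)=\sum_{\xi\in2\pi\mathbb Z^d}e^{-s|\xi|^2}P(\xi)e^{i\xi\cdot x},\qquad K_s=\theta_\varepsilon*\Gamma_s,\qquad
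\mathcal B_t(G)=\int_0^t\Gamma_{t-s}*\operatorname{div}G_s\,ds .
$$

Constants in $\lesssim$ may depend on $T$, $\sigma$, $\theta$, the data and the limit solution, but not on $N$ or $\varepsilon$. We write $a\preceq b$ if $a\le N^{o(1)}b$, where the factor is deterministic and uniform in all other variables. The notation $Y_N=O_{\mathbb P}(a_N)$ means that $\limsup_N\mathbb P(Y_N>\lambda a_N)\to0$ as $\lambda\to\infty$.

### 2.1 Definition of solutions

We read (PS) in mild form, for each realization of the noise. Since $K_s$ is smooth and bounded when $\varepsilon>0$, Picard iteration gives a unique adapted solution with $u^N$ continuous, up to a lifetime $T_N$. If $T_N<\infty$, then $\|u^N_t\|_\infty$ is unbounded near $T_N$. All errors below are set to $+\infty$ on $\{T_N\le T\}$.

Let $\mathcal U_T$ be the space of continuous fields on $[0,T]\times\mathbb T^d$ for which $\|u_t\|_\infty+\sqrt t\,\|\nabla u_t\|_\infty$ is bounded. For $u\in\mathcal U_T$ and $\gamma,\varepsilon\in[0,1]$, the *characteristics* solve

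$$
d\bar X=\bar V\,dt,\qquad d\bar V=-\bar f\,dt+\sigma\,dB,\qquad \bar f=\gamma\big(\bar V-(\theta_\varepsilon*u_t)(\bar X)\big),
\tag{2.1}
$$

with initial law $F_0$. Let $F_t$ be the law of $\bar Z_t=(\bar X_t,\bar V_t)$, and put

$$
\Psi_t(x)=\int_0^t\mathbb E\big[K_{t-s}(x-\bar X_s)\bar f_s\big]\,ds .
$$

**Definition 2.1.** The pair $(u,F)$ is a *regular solution with parameters* $(\gamma,\varepsilon)$ if $u\in\mathcal U_T$ and
$$u_t=e^{t\Delta}u_0-\mathcal B_t(u\otimes u)+\Psi_t .$$

For $\varepsilon=0$ this is a solution of (VNS$_\gamma$). By Proposition 4.1 it exists and is unique up to a time $T^*_\gamma>0$, which is infinite if $d=2$. In the setting of [9] it is a bounded weak solution, so by the uniqueness theorem of [9] it is the solution considered there.

### 2.2 The empirical measure

Let $S^N_t=\frac1N\sum_i\delta_{Z_i(t)}$. We regard it as an element of $\mathcal P_1$, the space of probability measures on $\mathbb T^d\times\mathbb R^d$ with finite first moment, endowed with the Wasserstein distance $\mathcal W_1$.

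### 2.3 Main Results

Our hypotheses are the following.

1. $d\in\{2,3\}$, $\sigma\ge0$, and $u_0$ is continuous and divergence free.
2. $F_0$ is a bounded probability density. If $d=2$, then $M_6F_0<\infty$. If $d=3$, then $M_nF_0<\infty$ for all $n$.
3. $\theta$ is an even Schwartz probability density on $\mathbb R^d$, and is radial if $d=3$.
4. $\varepsilon_N\in(0,1]$ and $\varepsilon_N\to0$. If $d=3$, then $N^{1+\eta}\varepsilon_N\to\infty$ for every $\eta>0$.

Put $\gamma_N=1/(1+\kappa_N)$. In the next two theorems we assume that $\gamma_N\to\gamma\in[0,1]$, which always holds along a subsequence. We fix $T<T^*_\gamma$ and let $(u,F)$ be the regular solution of (VNS$_\gamma$). Set $\Lambda(z)=z\log(e/z)$ if $d=2$, and $\Lambda(z)=z$ if $d=3$.

**Theorem 2.2.** *The pair $(u^N,S^N)$ converges to $(u,F)$ in probability in $C([0,T];L^2)\times C([0,T];\mathcal P_1)$. If $Z_i^\infty$ is the characteristic of $(u,F)$ with initial state $Z_i(0)$ and noise $B_i$, then*
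$$
\sup_{t\le T}\Big(\|u^N_t-u_t\|_{L^2}+\frac1N\sum_i|Z_i(t)-Z_i^\infty(t)|\Big)=O_{\mathbb P}\big(N^{-1/2}+\varepsilon_N+\Lambda(|\gamma_N-\gamma|)\big).
$$
*If $\varepsilon_N=N^{-\beta}$, with any $\beta>0$ for $d=2$ or any $\beta\in(0,1)$ for $d=3$, then $\gamma=1$ and $u^N\to u$ in probability in $C([0,T]\times\mathbb T^d)$.*

The last two terms in the rate are a deterministic bias, which the next theorem removes. For large $N$, Proposition 4.1 provides a regular solution $(\bar u,\bar F)$ on $[0,T]$ with parameters $(\gamma_N,\varepsilon_N)$. Let $\bar Z_i$ be its characteristic with initial state $Z_i(0)$ and noise $B_i$, and define
$$
\mathrm{Err}_N=\sup_{t\le T}\Big(\|u^N_t-\bar u_t\|_{L^2}+\max_{i\le N}|Z_i(t)-\bar Z_i(t)|\Big).
$$

**Theorem 2.3.**

*(a) $\mathrm{Err}_N=O_{\mathbb P}(N^{-1/2})$.*

*(b) If $\gamma>0$, this rate is optimal: $\liminf_N\mathbb P(\mathrm{Err}_N>\lambda N^{-1/2})\to1$ as $\lambda\downarrow0$.*

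*(c) If $d=2$ and $\log(1/\varepsilon_N)\le N^{1/9}$, then $\|u^N-\bar u\|_{L^\infty([0,T]\times\mathbb T^d)}=O_{\mathbb P}(N^{-1/2})$. If $d=3$, the same norm is $O_{\mathbb P}(N^{-1/2}+N^\eta\kappa_N)$ for every $\eta>0$.*

**Corollary 2.4.** *Assume hypotheses 1–4 and let $0<T<T_1^*$. Then $(u^N,S^N)$ converges to the solution of* (VNS$_1$), *in the sense of Theorem 2.2, if and only if $\kappa_N\to0$.*

## 3 Preliminary results

We use the singular Gronwall lemma [16, Lemma 7.1.1]: if $y\ge0$ is bounded, $c<1$, and $y(t)\le a+C\int_0^t(t-s)^{-c}y(s)\,ds$ on $[0,T]$, then $y\lesssim a$.

**Lemma 3.1.** *For $0<s\le T+1$ and $j=0,1,2$,*
$$
|\nabla^j\Gamma_s(x)|\lesssim(\sqrt s+|x|)^{-d-j},\qquad
|\nabla^jK_s(x)|+|\nabla^j(\theta_\varepsilon*K_s)(x)|\lesssim(\varepsilon+\sqrt s+|x|)^{-d-j}.
\tag{3.1}
$$
*Consequently*
$$
\begin{gathered}
\|\mathcal B_t(G)\|_\infty\lesssim\int_0^t\frac{\|G_s\|_\infty}{\sqrt{t-s}}\,ds,\qquad
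\|\mathcal B_t(G)\|_\infty\lesssim\sup_{s\le t}\|G_s\|_{7/2},\\
[\mathcal B_t(G)]_{C^{1/2}}\lesssim\sup_{s\le t}\|G_s\|_\infty .
\end{gathered}
\tag{3.2}
$$

*Proof.* Decompose the symbol smoothly into dyadic pieces $|\xi|\sim\lambda\ge1$. By integration by parts and Poisson summation, the piece of $\nabla^jK_s$ at frequency $\lambda$ is bounded by $C_M\lambda^{d+j}(1+\lambda(\varepsilon+\sqrt s+|x|))^{-M}$ for every $M$. Summing these bounds and adding the constant mode gives (3.1) for $K_s$. The other two kernels are treated in the same way.

It follows that $\|\nabla\Gamma_s\|_1\lesssim s^{-1/2}$, $\|\nabla^2\Gamma_s\|_1\lesssim s^{-1}$ and $\|\nabla\Gamma_s\|_{7/5}\lesssim s^{-1/2-d/7}$. These give (3.2). ∎

Put $\alpha=3/4$ if $d=2$, and $\alpha=1/8$ if $d=3$. To a characteristic we attach the weight
$$A=1+|\bar V_0|+\sigma[B]_{C^{2/5}([0,T])}.$$
It has a finite $n$-th moment whenever $M_nF_0<\infty$.

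**Lemma 3.2.** *Let $u\in\mathcal U_T$. Then $F_t\le e^{dt}\|F_0\|_\infty$. The following bounds hold with constants that depend on $u$ only through its supremum. First, $|\bar V_t|+|\bar f_t|\lesssim A$. If $M_nF_0<\infty$ and $0\le m<n$, then*
$$
\mathbb E\big[A^m;\,|\bar X_t-x|\le\rho\big]\lesssim\rho^{d(n-m)/(n+d)},\qquad m_mF_t\lesssim(m_nF_t)^{(m+d)/(n+d)} .
\tag{3.3}
$$
*In particular, for $a>0$ and $j\ge0$,*
$$
\mathbb E\frac{A}{(a+|x-\bar X_t|)^{d+j}}\lesssim a^{-\alpha-j},\qquad
\mathbb E\frac{A^2}{(a+|x-\bar X_t|)^{d}}\lesssim\begin{cases}a^{-1},&d=2,\\ a^{-\alpha},&d=3.\end{cases}
\tag{3.4}
$$

*Proof.* For a fixed noise path, the flow of (2.1) is bi-Lipschitz with Jacobian $e^{-d\gamma t}$. This bounds $F_t$. Gronwall's lemma bounds $\bar V_t$ and hence $\bar f_t$.

Splitting at $A=L$ bounds the expectation in (3.3) by $C(L^{m+d}\rho^d+L^{m-n})$, and we optimize in $L$. The second inequality, which is classical [13], follows by splitting at $|v|=L$; its constant depends only on $\|F_t\|_\infty$. Summation over dyadic shells gives (3.4), with $n=6$ if $d=2$ and $n$ large if $d=3$. ∎

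**Lemma 3.3.** *Let $y:I\to\mathbb T^d$ be a $C^1$ curve on an interval $I$, with $|\dot y-v|\le|v|/2$ for some $v\ne0$. Then*
$$|\{t\in I:|y(t)|\le\rho\}|\lesssim\rho\,(|I|+1/|v|).$$

*Proof.* We may assume $\rho<1/4$. Cut $I$ into at most $1+C|I||v|$ pieces on which $y$ travels less than $1/4$. On each piece, a lift of $y$ meets at most one ball of radius $\rho$ centred at a lattice point. It advances in the direction $v$ with speed at least $|v|/2$, so it spends time at most $4\rho/|v|$ in that ball. ∎

## 4 Well-posedness and stability of the limit system

We extend $\bar f$ by zero to negative times.

**Proposition 4.1.**

*(a) For all $\gamma,\varepsilon\in[0,1]$ there is a unique maximal regular solution, and it can be continued as long as $u$ stays bounded. A bound for $u$ on $[0,T]$ implies, uniformly in $(\gamma,\varepsilon)$ and $s>0$,*
$$
\|\nabla u_t\|_\infty\lesssim t^{-1/2},\qquad\|\nabla\Psi_t\|_\infty\lesssim1,\qquad|\bar f_t-\bar f_{t-s}|\lesssim A\min\big(1,(s/t)^{1/3}\big).
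\tag{4.1}
$$

*(b) Let $T<T_\gamma^*$. If $(\gamma',\varepsilon)$ is close to $(\gamma,0)$, then the solution with parameters $(\gamma',\varepsilon)$ exists on $[0,T]$. Marking it with primes, we have*
$$
\|u_t-u'_t\|_\infty+A^{-1}|\bar Z_t-\bar Z'_t|\lesssim\varepsilon+\Lambda(|\gamma-\gamma'|).
$$

*(c) If $d=2$, then $T^*_\gamma=\infty$.*

*Proof.* By (3.1) and (3.4), the integrands defining $\Psi$ and $\nabla\Psi$ are $O((t-s)^{-3/8})$ and $O((t-s)^{-7/8})$. Also
$$\|\nabla\mathcal B_t(u\otimes u)\|_\infty\lesssim\int_0^t(t-s)^{-1/2}\|u_s\|_\infty\|\nabla u_s\|_\infty\,ds .$$
Hence, for small $T$, the right-hand side in Definition 2.1 maps a suitable ball of $\mathcal U_T$ into itself. For a bounded solution, the same estimates and Gronwall's lemma give the first two bounds in (4.1).

Restarting the equation at time $t-s$ gives $\|u_t-u_{t-s}\|_\infty\lesssim(s/t)^{1/2}$ for $s\le t/2$. Together with $|\bar V_t-\bar V_{t-s}|\lesssim As^{2/5}$, this proves the third bound.

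Now let $u,u'$ lie in a bounded subset of $\mathcal U_T$, with parameters $(\gamma,\varepsilon)$ and $(\gamma',\varepsilon')$. Put $D(t)=\sup_{s\le t}\|u_s-u_s'\|_\infty$, $e=|\varepsilon-\varepsilon'|$ and $c=|\gamma-\gamma'|$. Replacing $\theta_\varepsilon$ by $\theta_{\varepsilon'}$ changes the convolution with a field by at most $Ce$ times its Lipschitz constant. Gronwall's lemma in (2.1) therefore gives
$$
|\bar V_t-\bar V_t'|+t^{-1}|\bar X_t-\bar X'_t|\lesssim D(t)+e+cA,\qquad|\bar f_t-\bar f'_t|\lesssim D(t)+et^{-1/2}+cA .
$$
By (3.1),
$$
|\Gamma_s(y)-\Gamma_s(y')|\lesssim\min\Big(1,\frac{|y-y'|}{\sqrt s}\Big)\big((\sqrt s+|y|)^{-d}+(\sqrt s+|y'|)^{-d}\big).
$$
We take expectations using (3.4). The term $cA$ in the positions contributes $\int_0^T\min(s^{-3/8},c/s)\,ds\lesssim\Lambda(c)$ if $d=2$, and $O(c)$ if $d=3$. Changing the mollifier in $K$ costs $O(e)$, by the gradient bound for $\Psi$ with $\Gamma$ in place of $K$. Thus
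$$
\|\Psi_t-\Psi'_t\|_\infty\lesssim\int_0^t(t-s)^{-7/8}D(s)\,ds+e+\Lambda(c).
$$

With $e=c=0$, this estimate and (3.2) give a contraction in the supremum norm for small $T$. The existence time is controlled by $\|u_0\|_\infty$, $\|F_0\|_\infty$ and the moments of $F_0$, so (a) follows. For (b), apply the same estimate and Gronwall's lemma as long as $\|u'_t\|_\infty\le\sup|u|+1$, and continue the solution by (a).

For (c) we follow the standard argument of [9, 13]. Suppose that $T^*_\gamma<\infty$. The energy identity
$$
\tfrac12\tfrac{d}{dt}\big(\|u\|_2^2+M_2F\big)+\|\nabla u\|_2^2+\gamma\iint|u-v|^2F=\sigma^2
$$
gives $u\in L^2(0,T_\gamma^*;H^1)$. Itô's formula and (3.3) give $\frac d{dt}M_6F\lesssim(1+\|u\|_8)(1+M_6F)$, so $M_6F$ is bounded. Hence $m_0F$ is bounded in $L^4$ and $m_1F$ is bounded in $L^2$.

The drag force therefore has $L^2$ norm at most $C(1+\|u\|_4)$. The two-dimensional enstrophy estimate then bounds $u$ in $H^1$ near $T_\gamma^*$. The mild formulation and (3.2) now bound $u$ in $L^\infty$, which contradicts (a). ∎

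## 5 Estimates for the stopped system

From now on $N$ is large and $\varepsilon=\varepsilon_N$. The objects $\bar Z_i,\bar f_i,A_i,\Psi$ belong to $(\bar u,\bar F)$. By Proposition 4.1, the bounds of Sections 3 and 4 hold for them uniformly in $N$. Set
$$
\ell=N^{-1/d}\log N,\qquad h=\ell^2,\qquad\delta=N^{-1/2}\log N,\qquad g(y)=y^{-d}\min(1,\ell^2/y^2).
$$

### 5.1 A good event and a stopping time

**Lemma 5.1.** *There are events $G_N$, with $\mathbb P(G_N)\to1$, on which the following hold for all $t\le T$ and $x\in\mathbb T^d$.*

- (G1) *$\max_iA_i\le N^{1/6}$ if $d=2$, and $\max_iA_i\preceq1$ if $d=3$.*
- (G2) *$\frac1N\sum_jA_j1_{\{|\bar X_j(t)-x|\le\rho\}}\lesssim\rho^{d-\alpha}$ for all $\rho\ge\ell$.*
- (G3) *$|Z_i(0)-Z_j(0)|\ge N^{-1/d}/\log N$ for $i\ne j$.*
- (G4) *If $d=3$, the number of $\bar X_j(t)$ in a ball of radius $\ell$ is $\preceq1$. Moreover, for each $i$, the number of $j$ with $\min_t|\bar X_i-\bar X_j|\le2N^{-5/11}$ is $\preceq N^{1/11}$.*

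*Proof.* The moment assumptions give (G1). The bound $\mathbb P(|Z_1(0)-Z_2(0)|\le z)\lesssim z^{2d}$ gives (G3).

For independent variables $Y_j\in[0,L]$, the inequality $e^y\le1+2y$ on $[0,1]$ yields
$$\mathbb P\Big(\sum Y_j>2\sum\mathbb EY_j+L\log^2N\Big)\le e^{-\log^2N}.$$
Take $L=N^{1/6}$ if $d=2$, and $L=N^\eta$ with $\eta<1/24$ if $d=3$. Discard the particles with $A_j>L$; with probability tending to one there are none. The others have speed $O(L)$, so it suffices to consider dyadic $\rho$ and points $(t,x)$ in a grid of mesh $1/N$. Now (G2) follows from (3.3), because $N\ell^{d-\alpha}\ge L\log^2N$.

If $d=3$, then $\mathbb P(|\bar X_t-x|\le\rho)\le C_\eta\rho^{3-\eta}$. The same argument with unit weights gives the first part of (G4). For the second part, put $\rho=N^{-5/11}$, condition on $\bar Z_i$, and use a time grid of mesh $\rho/L$. A given particle comes within $2\rho$ of $\bar X_i$ with probability at most $C_\eta L\rho^{2-\eta}$, and $N\rho^2=N^{1/11}$. Finally, let $\eta$ tend to zero slowly with $N$. ∎

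Put $H_s=K_s-K_{s+h}$ and $\tilde H_s=\theta_\varepsilon*H_s$. Since $\partial_sK_s=\Delta K_s$, (3.1) gives
$$
|H_s(x)|+|\tilde H_s(x)|\lesssim g(\varepsilon+\sqrt s+|x|),\qquad\|\nabla\tilde H_s\|_\infty\lesssim(\varepsilon+\sqrt s)^{-d-1}.
\tag{5.1}
$$
We split the fluid velocity as $u^N=U+R$, where
$$
\begin{aligned}
R_t(x)&=\frac1N\sum_j\int_0^tH_{t-s}(x-X_j(s))f_j(s)\,ds,\\
U_t&=e^{t\Delta}u_0-\mathcal B_t(u^N\otimes u^N)+\Psi^N_t,\\
\Psi^N_t(x)&=\frac1N\sum_j\int_0^tK_{t-s+h}(x-X_j(s))f_j(s)\,ds .
\end{aligned}
$$
We call $R$ the *near field*. The quantity to be controlled is
$$
\mathcal D(t)=\sup_{s\le t}\|U_s-\bar u_s\|_\infty+\max_i\int_0^t|f_i-\bar f_i|\,ds .
$$

Let $\tau$ be the supremum of the times $t<T\wedge T_N$ such that $\mathcal D(t)\le\delta$. If $d=2$ and $\sigma=0$, we require in addition that $\min_{i\ne j}|Z_i-Z_j|\ge1/N$ on $[0,t]$.

On $G_N$ we have $\tau>0$. We also have $\tau<T_N$, because $\|R_t\|_\infty\le C_\varepsilon\max_j\int_0^t|f_j|$ stays bounded up to $\tau$. In the rest of this section we work on $G_N$ and for $t\le\tau$.

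We have $|V_i-\bar V_i|\le\mathcal D(t)$ and $|X_i-\bar X_i|\le t\mathcal D(t)\le T\ell$. Hence (G2) holds for the $X_j$ as well. If $d=3$, every ball of radius $\ell$ contains at most $n_N\preceq1$ of the $X_j(t)$, with $n_N$ deterministic. Since $|V_j|\lesssim A_j$, we also have, for $0\le s\le t$,
$$
|x-X_j(t)|\lesssim A_j\big(\sqrt s+|x-X_j(t-s)|\big).
\tag{5.2}
$$

Summation over dyadic shells in (G2) gives
$$
\frac1N\sum_jA_j(a+|x-X_j(t)|)^{-d-m}\lesssim a^{-\alpha-m}\qquad(a\ge\ell,\ m\ge0).
\tag{5.3}
$$
If $d=2$, it follows that
$$
\frac1N\sum_jA_j\,g(a+|x-X_j(t)|)\lesssim\ell^{5/4}a^{-2}\qquad(a>0).
\tag{5.4}
$$
For $a\ge\ell$ this is a consequence of (5.3) with $m=2$. For $a<\ell$, use $g(a+y)\lesssim(\ell/a)^2g(\ell+y)$.

If $d=3$, then $\int_0^\infty g(\sqrt s+y)\,ds\lesssim\min(1/y,\ell^2/y^3)$. A ball of radius $\rho\ge\ell$ contains $O(n_N\rho^3/\ell^3)$ particles. Hence, for every set $J$ of indices and every $a\ge0$,
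$$
\frac1N\sum_{j\in J}\int_0^\infty g(a+\sqrt s+|x-X_j(t)|)\,ds\preceq\frac1{N(a+\min_{j\in J}|x-X_j(t)|)}+N^{-2/3}.
\tag{5.5}
$$

### 5.2 The self-interaction

Put $b_i=V_i-(\theta_\varepsilon*U_t)(X_i)$ and $\bar b_i=\bar V_i-(\theta_\varepsilon*\bar u_t)(\bar X_i)$. By (4.1),
$$|b_i|\lesssim A_i,\qquad|b_i-\bar b_i|\lesssim\mathcal D(t).$$
The forces solve $f+\mathcal Kf=b$, where $\mathcal K=(\mathcal K_{ij})$ is given by
$$
\mathcal K_{ij}\varphi(t)=\frac1N\int_0^t\tilde H_{t-s}(X_i(t)-X_j(s))\varphi(s)\,ds .
$$
Let $k(s)=\tilde H_s(0)/N$. For functions of time, $*$ denotes convolution on $[0,t]$.

**Lemma 5.2.**

*(a) For every $t_0\le\tau$, the operator $\mathcal K$ is nonnegative on $L^2(0,t_0;\mathbb R^{dN})$.*

*(b) We have $|k(s)|\lesssim N^{-1}g(\varepsilon+\sqrt s)$ for all $s>0$, and $\big|\int_0^\infty k-\kappa_N\mathrm{Id}\big|\preceq N^{-2/d}$.*

*(c) There is a kernel $r$ with $(\mathrm{Id}+k*)^{-1}=\mathrm{Id}-r*$ and*
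$$\int_0^\infty|r|\le d,\qquad\int_0^\infty\min(s,1)|r(s)|\,ds\lesssim1/N .$$

*Proof.* The Fourier coefficients of $\tilde H_s$ are $c_\xi e^{-s|\xi|^2}P(\xi)$, where $c_\xi=\hat\theta(\varepsilon\xi)^2(1-e^{-h|\xi|^2})\ge0$.

(a) Given $\varphi=(\varphi_j)$, let $y_\xi$ solve $\dot y_\xi+|\xi|^2y_\xi=P(\xi)\sum_j\varphi_je^{-i\xi\cdot X_j}$ with $y_\xi(0)=0$. Then
$$
\langle\varphi,\mathcal K\varphi\rangle=\frac1N\sum_\xi c_\xi\Big(\frac12|y_\xi(t_0)|^2+|\xi|^2\int_0^{t_0}|y_\xi|^2\Big)\ge0 .
$$

(b) The pointwise bound follows from (5.1) for $s\le T$. For $s>T$ the Fourier series gives $|k(s)|\lesssim he^{-s}/N$.

Next, $N\int_0^\infty k=\sum_{\xi\ne0}c_\xi P(\xi)/|\xi|^2$. Dropping $e^{-h|\xi|^2}$ from $c_\xi$ changes this sum by $O(\log N)$ if $d=2$, and by $O(1/\ell)$ if $d=3$. The remaining summand has gradient $O(|\xi|^{-3}(1+\varepsilon|\xi|)^{-1})$. The sum therefore equals
$$(2\pi)^{-d}\int_{|\xi|>1}\hat\theta(\varepsilon\xi)^2P(\xi)|\xi|^{-2}\,d\xi$$
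up to $O(1)$ if $d=2$, and up to $O(\log(e/\varepsilon))\preceq1$ if $d=3$. The angular mean of $P$ is $(1-1/d)\mathrm{Id}$. By (1.1), the integral is $N\kappa_N\mathrm{Id}+O(1)$.

(c) Define $\mathsf J:\mathbb R^d\to L^2(\mathbb T^d;\mathbb R^d)$ by $\mathsf Jv=N^{-1/2}\sum_\xi\sqrt{c_\xi}\,P(\xi)v\,e^{i\xi\cdot x}$. Then $k(s)=\mathsf J^*e^{s\Delta}\mathsf J$. Put
$$r(s)=\mathsf J^*e^{s(\Delta-\mathsf J\mathsf J^*)}\mathsf J .$$
Both $k(s)$ and $r(s)$ are positive semidefinite matrices. Duhamel's formula gives $k=r+k*r=r+r*k$, which is the inversion formula.

The Laplace transforms satisfy $\mathcal Lr=\mathrm{Id}-(\mathrm{Id}+\mathcal Lk)^{-1}\le\mathrm{Id}$. Since $|r|\le\operatorname{tr}r$, we get $\int|r|\le d$. Finally,
$$
\Big|\int_0^\infty(1-e^{-s})r(s)\,ds\Big|=|\mathcal Lr(0)-\mathcal Lr(1)|\le|\mathcal Lk(0)-\mathcal Lk(1)|\lesssim1/N
$$
by the resolvent identity and (b). Taking the trace finishes the proof. ∎

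Define
$$q_i=(\mathcal Kf)_i-k*f_i,\qquad z_i=k*\bar f_i-\kappa_N\bar f_i .$$
Since $(1+\kappa_N)\bar f_i=\bar b_i$, we have $f_i+k*f_i=b_i-q_i$ and $\bar f_i+k*\bar f_i=\bar b_i+z_i$. Therefore
$$
f_i=(\mathrm{Id}-r*)(b_i-q_i),\qquad f_i-\bar f_i=p_i-e_i,
\tag{5.6}
$$
where
$$p_i=(\mathrm{Id}-r*)(b_i-\bar b_i),\qquad|p_i(t)|\lesssim\mathcal D(t),\qquad e_i=(\mathrm{Id}-r*)(q_i+z_i).$$

By (4.1) and Lemma 5.2(b),
$$
|z_i(t)|\le CA_i\int_0^\infty|k(s)|\min\big(1,(s/t)^{1/3}\big)ds+CA_i\Big|\int_0^\infty k-\kappa_N\mathrm{Id}\Big| .
$$
If $d=3$, the first integral is $O(N^{-1}\varepsilon^{-1/3}t^{-1/3})$. If $d=2$, it is $O(N^{-1}(1+|\log t|))$. Hence
$$
|z_i(t)|\preceq N^{-5/6}(1+|\log t|)\quad(d=2),\qquad|z_i(t)|\preceq N^{-2/3}t^{-1/3}\quad(d=3).
\tag{5.7}
$$

The term $q_i$ consists of the interaction with the other particles and of the error $\mathcal K_{ii}f_i-k*f_i$ caused by the motion of particle $i$. By (5.1),
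$$
|\mathcal K_{ii}f_i-k*f_i|(t)\lesssim\frac{A_i}N\int_0^t\frac{s\,|f_i(t-s)|}{(\varepsilon+\sqrt s)^{d+1}}\,ds .
\tag{5.8}
$$

### 5.3 A priori bounds on the forces

**Lemma 5.3.** *If $d=2$, then with $a=63/128$,*
$$
\sum_j\int_0^{t_0}(t_0-t)^{-2a}|f_j(t)|^2\,dt\le N^2\qquad(t_0\le\tau).
\tag{5.9}
$$
*If $d=3$, then $\max_j\sup_{t\le\tau}|f_j(t)|\preceq1$.*

*Proof.* **Dimension two.** Let $\omega(t)=(t_0-t)^{-a}$. We have $\omega f+\mathcal K(\omega f)=\omega b-[\omega,\mathcal K]f$. Lemma 5.2(a) gives
$$\|\omega f\|\le\|\omega b\|+\|[\omega,\mathcal K]f\|$$
in $L^2(0,t_0;\mathbb R^{2N})$.

By (5.4), the matrix $\big(N^{-1}\tilde H_{t-s}(X_i(t)-X_j(s))\big)_{ij}$ has absolute row and column sums $O(\ell^{5/4}/(t-s))$. Its operator norm obeys the same bound. In the variables $x=t_0-t$ and $y=t_0-s$, the commutator is thus dominated by the kernel
$$C\ell^{5/4}\,\frac{(y/x)^a-1}{y-x}\,1_{\{y>x\}}$$
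acting on $|\omega f|$. This kernel is homogeneous of degree $-1$. By Minkowski's inequality its norm on $L^2$ is at most
$$C\ell^{5/4}\int_1^\infty\frac{y^a-1}{y-1}\,y^{-1/2}\,dy\lesssim\ell^{5/4},$$
since $a<1/2$. Hence $\|\omega f\|^2\le4\|\omega b\|^2\lesssim N^{4/3}$, which proves (5.9).

**Dimension three.** Fix $\eta\in(0,1/3)$ and put $\rho=N^{-1+\eta}$. Extend $f$ by zero to negative times and define
$$M=\max_j\sup_{t\le\tau}\rho^{-1}\|f_j\|_{L^2(t-\rho^2,\,t)} .$$
Fix $i$ and $t_0\le\tau$. Join two particles if their distance at time $t_0$ is at most $\rho$, and let $\mathcal C$ be the connected component of $i$. Then $|\mathcal C|\le n_N$. Indeed, $n_N+1$ connected particles would lie in a ball of radius $n_N\rho<\ell$.

Let $\omega(t)=(1-(t_0-t)/(2\rho^2))_+$. For $j\in\mathcal C$,
$$
\omega f_j+\sum_{l\in\mathcal C}\mathcal K_{jl}(\omega f_l)=\omega b_j-\sum_{l\in\mathcal C}[\omega,\mathcal K_{jl}]f_l-\omega\sum_{l\notin\mathcal C}\mathcal K_{jl}f_l .
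$$
By Lemma 5.2(a), the $L^2$ norm of $(\omega f_j)_{j\in\mathcal C}$ is at most that of the right-hand side. The right-hand side is supported in $I=[t_0-2\rho^2,t_0]$. We estimate its three terms.

The first has norm $\preceq\rho$. By Minkowski's inequality, each commutator has norm at most
$$
C\rho M\cdot\frac1N\int_0^\infty s^{-3/2}\min(1,s/\rho^2)\,ds\lesssim\rho MN^{-\eta}.
$$
For $l\notin\mathcal C$ and $t\in I$ we have $|X_j(t)-X_l(t)|\ge\frac12|X_j(t_0)-X_l(t_0)|>\rho/2$. So (5.2), Minkowski's inequality and (5.5) bound the last term by $N^{o(1)}\rho MN^{-\eta}$.

Since $\omega\ge1/2$ on $[t_0-\rho^2,t_0]$, we obtain $M\preceq1+N^{-\eta}M$. Hence $M\preceq1$.

Finally, $\varepsilon\ge N^{-2\eta}\rho$, so $g(\varepsilon+y)\le N^{10\eta}g(\rho+y)$. The function $s\mapsto g(\rho+\sqrt s+y)$ varies by a bounded factor on intervals of length $\rho^2$. Thus (5.2) and (5.5) give $\|R_t\|_\infty\preceq N^{10\eta}M$. Now $|f_i|\le|b_i|+\|R_t\|_\infty$, and $\eta$ is arbitrary. ∎

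### 5.4 Close encounters

Let $\mathsf d_i(t)=\min_{j\ne i}|X_i(t)-X_j(t)|$ and $\mathsf d=\min_i\mathsf d_i$.

**Lemma 5.4.** *After removing from $G_N$ an event of vanishing probability, we have*
$$
\int_0^\tau\mathsf d^{-1/4}\,dt\le N^7\quad(d=2),\qquad\max_i\int_0^\tau\frac{dt}{1+N\mathsf d_i}\preceq N^{-6/11}\quad(d=3).
$$

*Proof.* If $d=2$, (5.9) and the Cauchy–Schwarz inequality give
$$\int_{t-w}^t|f_j|\le Nw^{3/4}\qquad(w\le\min(t,1)).\tag{5.10}$$
If $d=3$, by dyadic summation it suffices to prove
$$
|\{t\le\tau:\mathsf d_i(t)\le\rho\}|\preceq N^{5/11}\rho\qquad(1/N\le\rho\le N^{-5/11}),
\tag{5.11}
$$
since the same bound is trivial for larger $\rho$.

**Case $\sigma=0$, $d=2$.** Let $\rho\le1/(2N)$, and cut $[0,\tau]$ into $O(N^3)$ intervals of length at most $N^{-3}$. On each of them, $V_i-V_j$ oscillates by at most $2N^{-5/4}$, by (5.10). Whenever $|X_i-X_j|\le\rho$, the definition of $\tau$ gives $|V_i-V_j|\ge1/(2N)$. Applying Lemma 3.3 to each interval and each pair, we get $|\{t\le\tau:\mathsf d\le\rho\}|\lesssim N^6\rho$. This bound is trivial for larger $\rho$, and it implies the claim.

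**Case $\sigma=0$, $d=3$.** Let $z=|Z_i(0)-Z_j(0)|$. By (4.1) and Gronwall's lemma, $cz\le|\bar Z_i-\bar Z_j|\le Cz$ on $[0,T]$. Moreover, $[0,T]$ splits into $O(1)$ intervals on which $\bar V_i-\bar V_j$ oscillates by at most $cz/8$.

By (G3), $\rho$ and $\delta$ are $o(z)$. So on any such interval where $|X_i-X_j|\le\rho$ occurs, Lemma 3.3 applies to $X_i-X_j$ with $|v|\ge cz/2$. The pair therefore spends time $\preceq N^{1/3}\rho$ within distance $\rho$. By (G4), the number of relevant $j$ is $\preceq N^{1/11}$. Since $1/3+1/11<5/11$, this proves (5.11).

**Case $\sigma>0$.** For $w\le\min(t,1)$, on the event $\{t-w<T_N\}$, put
$$
y_j=X_j(t-w)+wV_j(t-w),\qquad Y_j=y_j+\sigma\int_{t-w}^t(B_j(s)-B_j(t-w))\,ds .
$$
Given $\mathcal F_{t-w}$, the difference $Y_i-Y_j$ has a density bounded by $Cw^{-3d/2}$. For $t\le\tau$ we have $|X_j(t)-Y_j|\le w\int_{t-w}^t|f_j|$.

If $d=2$, take $w=\rho^{4/7}$ with $\rho\le1$. By (5.10), $|X_j(t)-Y_j|\le N\rho$. Hence, for $t\ge w$,
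$$
\mathbb P\big(G_N\cap\{t\le\tau,\ \mathsf d(t)\le\rho\}\big)\lesssim N^2(N\rho)^2w^{-3}=N^4\rho^{2/7}.
$$
The times $t<w$ have measure at most $\rho^{2/7}$. Since $2/7>1/4$, it follows that $\mathbb E\big[1_{G_N}\int_0^\tau\mathsf d^{-1/4}\big]\lesssim N^4$. Markov's inequality concludes.

If $d=3$, take $w=\rho^{6/11}$. Fix $i$ and let $J=\{j\ne i:|y_j-y_i|\le\ell/2\}$. Let $\chi_t$ be the indicator of the event that $t-w<T_N$, that $|J|\le n_N$, and that $|Y_i-Y_j|\le3\rho$ for some $j\in J$. Then $\chi_t$ is $\mathcal F_t$-measurable, and
$$\mathbb E[\chi_t\mid\mathcal F_{t-w}]\lesssim n_N\rho^3w^{-9/2}=n_Nw .$$

On $G_N\cap\{t\le\tau\}$, Lemma 5.3 gives $|X_j(t)-Y_j|\preceq w^2$, so $|X_j(t)-Y_j|\le\rho$. Also $|Y_j-y_j|\preceq w^{7/5}\le N^{-42/121}$, which is $o(\ell)$. On this event we therefore have $|J|\le n_N$, and $\mathsf d_i(t)\le\rho$ implies $\chi_t=1$.

For $s\in[w,2w)$, successive conditioning gives $\mathbb E\exp\big(\sum_m\chi_{s+mw}\big)\le e^{Cn_N}$, where the sum is over $s+mw\le T$. Averaging over $s$ and using Jensen's inequality,
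$$\mathbb E\exp\Big(w^{-1}\int_w^T\chi_t\,dt\Big)\le e^{Cn_N}.$$
So $\int_w^T\chi_t\,dt\le w(Cn_N+2\log N)$ outside an event of probability $N^{-2}$. We take a union bound over $i$ and dyadic $\rho$. Since $w\le N^{5/11}\rho$, this proves (5.11). ∎

### 5.5 The near field is negligible

**Proposition 5.5.** *On $G_N$, for all $t\le\tau$, each of the following quantities is at most $N^{-8/15}$:*
$$
\begin{gathered}
\max_i\int_0^\tau(|q_i|+|z_i|+|e_i|)\,ds,\qquad
\sup_x\frac1N\sum_j\int_0^t|K_{t-s+h}(x-X_j(s))|\,|e_j(s)|\,ds,\\
\|R_t\|_{7/2}+\|R_t\|_7^2 .
\end{gathered}
$$

*Proof.* **Dimension two.** Put $\Phi=\max_j|f_j|/A_j$, $Q=\max_i(|q_i|+|z_i|)$ and $\zeta=\mathsf d/N$. By (5.2), for $j\ne i$ we have $\sqrt s+|X_i(t)-X_j(t-s)|\gtrsim\zeta(t)$. Therefore (5.4) and (5.8) give
$$
\max_i|q_i(t)|\lesssim\int_0^t\Big(\frac{\ell^{5/4}}{s+\zeta(t)^2}+\frac{N^{-2/3}}{\sqrt s}\Big)\Phi(t-s)\,ds .
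\tag{5.12}
$$
We estimate this in $L^8(0,\tau)$. On the set $\{\zeta>N^{-200}\}$, Young's inequality bounds the norm by $N^{-5/8+o(1)}\|\Phi\|_8$.

On the complement, the Cauchy–Schwarz inequality and (5.9) bound (5.12) pointwise by $CN\zeta^{2a-1}=CN\zeta^{-1/64}$. By Lemma 5.4, the eighth power of this bound has integral at most
$$CN^8N^{-25}\int_0^\tau\zeta^{-1/4}\lesssim N^{-9}.$$
Together with (5.7), this gives $\|Q\|_8\preceq N^{-5/8}(1+\|\Phi\|_8)$. On the other hand, (5.6) gives $\|\Phi\|_8\lesssim1+\|Q\|_8$. Hence
$$\|\Phi\|_8\lesssim1,\qquad\|Q\|_8+\big\|\max_j|e_j|\big\|_8\preceq N^{-5/8}.$$

This bounds the first quantity. It also bounds the second, by (5.3) and because $s^{-3/8}\in L^{8/7}(0,T)$.

For the third, let $G_s(x)=\frac1N\sum_jA_j\,g(\sqrt s+|x-X_j(t-s)|)$. We have $\|G_s\|_\infty\lesssim\ell^{5/4}/s$ and $\|G_s\|_1\lesssim1+|\log s|$. By interpolation and Hölder's inequality,
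$$
\|R_t\|_7\lesssim\ell^{15/14}\int_0^ts^{-6/7}(1+|\log s|)^{1/7}\,\Phi(t-s)\,ds\preceq N^{-15/28}.
$$
Since $15/28>8/15$, the third bound follows.

**Dimension three.** Lemma 5.3, (5.2), (5.5), (5.8) and hypothesis 4 give
$$
|q_i(t)|\preceq N^{-2/3}+\frac1{1+N\mathsf d_i(t)},\qquad
|R_t(x)|\preceq N^{-2/3}+\max_j\frac1{N(\varepsilon+|x-X_j(t)|)} .
\tag{5.13}
$$
By Lemma 5.4 and (5.7), the first quantity is $\preceq N^{-6/11}$. By (5.2), the second is
$$
\preceq\max_j\|e_j\|_{L^1}\cdot\sup_x\frac1N\sum_j(\ell+|x-X_j(t)|)^{-3}\preceq N^{-6/11}.
$$
Finally, for $p>3$ we have $\int\max_j(1+N|x-X_j|)^{-p}\,dx\lesssim N^{-2}$. So the third quantity is $\preceq N^{-4/7}$. Both $6/11$ and $4/7$ exceed $8/15$. ∎

## 6 Scaling limit for the full system

### 6.1 The statistical error

Let $\bar\Psi^N$ be defined like $\Psi^N$, with $(\bar X_j,\bar f_j)$ in place of $(X_j,f_j)$. Its expectation is $e^{h\Delta}\Psi$. Put
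$$\Xi_N=\sup_{t\le T}\|\bar\Psi^N_t-e^{h\Delta}\Psi_t\|_\infty .$$

**Lemma 6.1.** $\mathbb E\,\Xi_N\lesssim N^{-1/2}$.

*Proof.* Let $\nu_s$ be the measure $\frac1N\sum_j\bar f_j(s)\delta_{\bar X_j(s)}$ minus its expectation. Put $\mu_s=\int(1+|v|)^2\bar F_s\,dv$ and $\varrho_a(x)=\sqrt a+|x|$. Take $p=6$ if $d=2$, and $p=12$ if $d=3$.

We use Rosenthal's inequality [20]: for independent centred $Y_j$ and $p\ge2$,
$$\mathbb E\Big|\sum Y_j\Big|^p\le C_p\Big(\sum\mathbb E|Y_j|^2\Big)^{p/2}+C_p\sum\mathbb E|Y_j|^p .$$
Applying it at each $x$ and integrating, we get
$$
\|K_a*\nu_s\|_{L^p(\Omega\times\mathbb T^d)}\lesssim N^{-1/2}\|\varrho_a^{-2d}*\mu_s\|_{p/2}^{1/2}+(Na^{d/2})^{-1+1/p}.
$$
For $a\ge h/2$ we have $Na^{d/2}\ge1$, so the last term is at most $N^{-1/2}a^{-d/4}$.

By (3.3), $\mu_s$ is bounded in $L^2$ if $d=2$, and in $L^6$ if $d=3$. Young's inequality then bounds the right-hand side by $CN^{-1/2}a^{-7/12}$ and $CN^{-1/2}a^{-3/4}$ respectively. The smoothing of the heat semigroup from $L^p$ to $L^\infty$ gives, for $a\ge h$,
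$$
\big(\mathbb E\|K_a*\nu_s\|_\infty^p\big)^{1/p}\lesssim N^{-1/2}a^{-\lambda},\qquad\lambda=\tfrac34\ \ (d=2),\qquad\lambda=\tfrac78\ \ (d=3).
$$

The norm $\|K_a*\nu_s\|_\infty$ is nonincreasing in $a$. Splitting $t-s+h$ into dyadic ranges and using Hölder's inequality, we obtain
$$
\Xi_N\le\sum_{a=2^mh\le T+1}a^{1-1/p}\Big(\int_0^T\|K_a*\nu_s\|_\infty^p\,ds\Big)^{1/p}.
$$
Since $\lambda+1/p<1$ in both dimensions, taking expectations proves the lemma. ∎

### 6.2 Proof of Theorem 2.3

**Step 1: the Gronwall estimate.** We work on $G_N$ and for $t\le\tau$. Write
$$
\begin{aligned}
U-\bar u={}&-\mathcal B(U\otimes U-\bar u\otimes\bar u)-\mathcal B(u^N\otimes u^N-U\otimes U)\\
&+(\Psi^N-\bar\Psi^N)+(\bar\Psi^N-e^{h\Delta}\Psi)+(e^{h\Delta}\Psi-\Psi).
\end{aligned}
\tag{6.1}
$$
By (3.2), the first term is bounded by $C\int_0^t(t-s)^{-1/2}\mathcal D(s)\,ds$. By (3.2) and Proposition 5.5, the second is $O(N^{-8/15})$. The fourth is bounded by $\Xi_N$. By (5.1) and (3.4), the fifth is at most
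$$C\int_0^T\min(s^{-\alpha/2},\,hs^{-1-\alpha/2})\,ds\lesssim\ell^{2-\alpha}\preceq N^{-5/8}.$$

In the third term we first replace $f_j$ by $\bar f_j$ using (5.6), and then $X_j$ by $\bar X_j$. The contribution of the $e_j$ is controlled by Proposition 5.5. Since $|X_j-\bar X_j|\le T\mathcal D\le T\ell$, the mean value theorem and (3.1) bound the other contributions by
$$
C\int_0^t\mathcal D(s)\,\frac1N\sum_j\frac{A_j}{(\sqrt{t-s+h}+|x-X_j(s)|)^{d+1}}\,ds\lesssim\int_0^t(t-s)^{-7/8}\mathcal D(s)\,ds .
$$
The last inequality is (5.3).

Moreover, (5.6) gives $\int_0^t|f_i-\bar f_i|\lesssim\int_0^t\mathcal D+N^{-8/15}$. As $\mathcal D$ is nondecreasing, we conclude that
$$\mathcal D(t)\lesssim\Xi_N+N^{-8/15}+\int_0^t(t-s)^{-7/8}\mathcal D(s)\,ds .$$
Gronwall's lemma yields
$$
\mathcal D(\tau)\lesssim\Xi_N+N^{-8/15}.
\tag{6.2}
$$

**Step 2: separation when $d=2$ and $\sigma=0$.** We first claim that
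$$
|U_t(x)-U_t(x')|\lesssim t^{-1/2}|x-x'|+N^{-8/15}.
\tag{6.3}
$$
Use (6.1), in which the last three terms add up to $\Psi^N-\Psi$. The fields $\bar u$ and $\Psi$ obey (4.1). The part of $\Psi^N$ generated by the forces $\bar f_j+p_j$ has bounded gradient, by (5.3). The part generated by the $e_j$ and the second $\mathcal B$ term are $O(N^{-8/15})$. By (3.2), the first $\mathcal B$ term contributes at most $C\delta|x-x'|^{1/2}\lesssim|x-x'|+\delta^2$. This proves (6.3).

Let $y(t)=|Z_i(t)-Z_j(t)|$. By (6.3) and (G1),
$$|b_i-b_j|\lesssim t^{-1/2}y+N^{-8/15},\qquad|b_i-b_j|\lesssim N^{1/6}.$$
For $t_1\le t_2\le\tau$, Lemma 5.2(c) gives
$$
\int_{t_1}^{t_2}|r|*|b_i-b_j|\lesssim\int_{t_1}^{t_2}|b_i-b_j|+N^{-5/6}.
$$
The first identity in (5.6) and Proposition 5.5 now yield
$$
y(t_1)\le y(t_2)+C\int_{t_1}^{t_2}t^{-1/2}y(t)\,dt+CN^{-8/15}.
$$
Gronwall's lemma, applied backwards from $t_2$, gives $y(0)\lesssim y(t_2)+N^{-8/15}$. By (G3), it follows that $y(t_2)\gtrsim N^{-1/2}/\log N$ for all $t_2\le\tau$.

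**Step 3: proof of (a) and (c).** By Lemma 6.1, the event $G_N\cap\{\Xi_N\le N^{-1/2}\sqrt{\log N}\}$ has probability tending to one. On this event, (6.2) and Step 2 show that the conditions defining $\tau$ hold strictly at time $\tau$. By continuity, $\tau=T<T_N$.

Then (6.2) and Proposition 5.5 give $\mathrm{Err}_N\lesssim\Xi_N+N^{-8/15}$. Lemma 6.1 now proves (a).

For (c) it remains to bound $R$ uniformly. If $d=3$, this is (5.13). If $d=2$, (5.4) gives
$$\sup_t\|R_t\|_\infty\lesssim\ell^{5/4}\log(e/\varepsilon)\sup_t\Phi(t),$$
while $\Phi(t)\lesssim1+\|R_t\|_\infty$. When $\log(1/\varepsilon)\le N^{1/9}$, we have $\ell^{5/4}\log(e/\varepsilon)=o(N^{-1/2})$. Absorbing the term in $R$ proves (c).

**Step 4: proof of (b).** Integrating the two fluid equations over the torus, we find
$$
\int_{\mathbb T^d}(u^N_t-\bar u_t)\,dx+\frac1N\sum_j(V_j-\bar V_j)(t)=\frac1N\sum_j\int_0^t(\bar f_j-\mathbb E\bar f_j)\,ds .
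$$
The left-hand side is bounded by $\mathrm{Err}_N$.

By Proposition 4.1(b), $\int_0^t\bar f_j$ converges in $L^2(\Omega)$ to the corresponding integral along $Z_j^\infty$. Divided by $t$, that integral tends in $L^2(\Omega)$ to $\gamma(V_j(0)-u_0(X_j(0)))$ as $t\to0$. This variable is not constant, because $\gamma>0$ and $F_0$ is a density.

So for a small fixed $t$, the right-hand side multiplied by $\sqrt N$ converges in law to a Gaussian with nonzero covariance. This proves (b). ∎

### 6.3 Proof of Theorem 2.2 and Corollary 2.4

The rate in Theorem 2.2 follows from Theorem 2.3(a), Proposition 4.1(b) and the bound $\frac1N\sum_iA_i=O_{\mathbb P}(1)$.

The paths $Z_i^\infty$ are independent and identically distributed, with a finite first moment in the supremum norm. By the law of large numbers, their empirical law converges in $\mathcal W_1$ on path space. Hence $\sup_t\mathcal W_1(S^N_t,F_t)\to0$ in probability. The uniform convergence of $u^N$ follows from Theorem 2.3(c) and Proposition 4.1(b). This proves Theorem 2.2, and also the sufficiency of $\kappa_N\to0$ in Corollary 2.4.

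Suppose now that $(u^N,S^N)$ converges to the solution of (VNS$_1$), while $\gamma_N\to\gamma<1$ along a subsequence. By Theorem 2.2, the same pair $(u,F)$ solves (VNS$_1$) and (VNS$_\gamma$) on a short time interval. Subtracting the kinetic equations gives $\operatorname{div}_v((v-u)F)=0$. Testing against smooth truncations of $|v-u|^2/2$ yields
$$\iiint|v-u|^2F\,dx\,dv\,dt=0 .$$
This is impossible, since each $F_t$ is a probability density. ∎
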